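\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Comment}[section]
\newtheorem{example}{Example}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\pe}{\preccurlyeq}

\title{On Dilworth-type theorems under several partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any $h$ partial orders on an $n$-element set admit two disjoint subsets of size $\Omega_h(n/(\log n)^h)$ such that, in each order, either one subset lies entirely below the other or the two are totally incomparable. This is optimal. It settles a problem studied by Fox and Pach and confirms a prediction of Kor\'andi and Tomon. The best previous exponent of the logarithm, due to Fox and Pham, was $12^{h+1}$.

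We also treat $k$ subsets, for $n$ large. The guaranteed size is $n/(k^{\Theta(3^h)}(\log n)^h)$ up to factors depending only on $h$. If the subsets need only be ordered in one order or incomparable in all of them, it is $\Theta_h(n/(k^{2}\log n)^h)$.

The proofs group points by their number of predecessors, which can be expressed through the partial quantiles of Belloni and Winkler, and use a random sample to cut each order into small mutually incomparable pieces.
\end{abstract}

\section{Introduction}

Dilworth's theorem \cite{Dilworth} guarantees a chain or an antichain of at least $\sqrt n$ elements in every partially ordered set of size $n$. Much larger structures appear if one asks only for two sets such that either the first lies entirely below the second or no element of one is comparable with an element of the other. Fox \cite{Fox} showed that the size that can be guaranteed is then of order $n/\log n$. Many applications, however, involve several partial orders on the same set. For instance, Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} expressed the disjointness of planar convex sets through four partial orders. One then wants sets that are in one of these simple positions in each of $h$ orders at once.

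Fox and Pach \cite{FoxPach} found two such sets of size $n2^{-(1+o(1))(\log\log n)^h}$, and gave examples in which the size is $O(n(\log\log n)^{h-1}/(\log n)^h)$. Tomon \cite{Tomon} studied density versions of the question. Kor\'andi and Tomon \cite{KT} improved the examples to $O(n/(\log n)^h)$. Their bound holds even for the weaker problem of finding a balanced complete bipartite graph in a union of $h$ comparability graphs or in its complement, and they predicted that it is sharp for that problem. The best lower bound known to us is that of Fox and Pham \cite{FoxPham}. They obtained $k$ sets of size $n/(10k\ln n)^{12^{h+1}}$ and asked for the optimal dependence on $k$ and $h$.

The obstacle is that the theorem for one order does not iterate. Once two sets have been fixed using the first order, the second order can place an arbitrary bipartite graph between them. Earlier proofs therefore carry a large number of sets from one order to the next, and the exponent of $\log n$ is multiplied at every stage.

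We avoid this by counting predecessors. These counts can be written in the notation of \emph{partial quantiles}, which Belloni and Winkler \cite{BW} introduced for statistical purposes. Their idea is to locate a point $x$ only relative to the points comparable with it. They use the probability $p_x$ that a random point $X$ is comparable with $x$, and the conditional probability $\tau_x$ that $X$ precedes $x$ given that it is comparable. We group points by the order of magnitude of $\tau_xp_x$, and let each point of a group look for a predecessor in a common random sample. By transitivity, two comparable points that each find exactly one predecessor find the same one. If the probabilities of comparison are small, this produces small mutually incomparable pieces at the price of a single logarithm. That structure survives passage to subsets, so each further order costs only one more logarithm. Section \ref{sec:add} describes in detail what we take from earlier work.

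The paper has two main results. First, we determine the size of $k$ sets that are ordered in some order or incomparable in all of them. For large $n$ it is $n/(k^2\log n)^h$, up to a factor depending only on $h$. The case $k=2$ confirms the prediction of Kor\'andi and Tomon.

Second, we show that $n/(\log n)^h$ remains the correct order of magnitude, for every fixed $k$, when each order is controlled separately. This closes the gap left by Fox and Pach. In the question of Fox and Pham it gives the exact exponent of $\log n$. We determine the exponent of $k$ in that question within a factor $5/2$, but not exactly.

\section{Partial quantiles and scattered orders}\label{sec:pq}

This section fixes the terminology and collects the tools. All proofs are in the appendices. Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

\subsection{Definitions}

Let $\mS$ be a set with $n\ge2$ elements, put $L=\log n$, and let $\pe$ be a partial order on $\mS$. For $x\in W\subseteq\mS$, write
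\[
D_W(x)=\{y\in W: y\pe x\},\qquad U_W(x)=\{y\in W: x\pe y\},\qquad \mC_W(x)=D_W(x)\cup U_W(x).
\]
When there are several orders $\pe_i$, we add a superscript $i$. For $X$ uniform on $W$, the probability of comparison and the partial quantile index of \cite{BW} are $p_x=|\mC_W(x)|/|W|$ and $\tau_x=|D_W(x)|/|\mC_W(x)|$. Thus $|D_W(x)|=\tau_xp_x|W|$. Since $W$ will change often, we work with cardinalities.

\begin{definition}
The order is \emph{$\Delta$-sparse} on $W$ if $|\mC_W(x)|\le\Delta$ for every $x\in W$. It is \emph{$\Delta$-scattered} on $W$ if every connected component of its comparability graph on $W$ has at most $\Delta$ elements.
\end{definition}

Both properties are inherited by subsets of $W$.

\begin{definition}
Let $(A_1,\dots,A_k)$ be a sequence of pairwise disjoint nonempty sets. Its \emph{size} is $\min_a|A_a|$. It has \emph{type} $+$ if $x\prec y$ whenever $x\in A_a$, $y\in A_b$ and $a<b$. It has type $-$ if $y\prec x$ for all such $x,y$, and type $0$ if all such $x,y$ are incomparable.

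Given several orders, the sequence is \emph{homogeneous} if it has a type in each of them. The vector of types is then its \emph{pattern}. The sequence is \emph{weakly homogeneous} if it has type $+$ or $-$ in at least one order, or type $0$ in all of them.
\end{definition}

Unless stated otherwise, a sequence has $k$ terms. Distinct points are treated as singletons.

\begin{definition}
Let $m_{h,k}(n)$ be the largest $m$ such that any $h$ partial orders on an $n$-element set admit a homogeneous sequence of size at least $m$. Define $w_{h,k}(n)$ in the same way for weakly homogeneous sequences.
\end{definition}

Clearly $m_{h,k}(n)\le w_{h,k}(n)$. Both functions are nondecreasing in $n$ and nonincreasing in $k$.

\subsection{Structural properties}

The first proposition is the basis of the paper. Where $\tau_xp_x$ is nearly constant, a sparse order becomes scattered on a constant fraction of the points.

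\begin{proposition}[Isolation]\label{prop:iso}
Let $W\subseteq B\subseteq\mS$ and $d\ge1$. Suppose that $d\le|D_B(x)|\le2d$ for every $x\in W$, and that $|U_B(z)|\le\Delta$ for every $z\in B$. Then the order is $\Delta$-scattered on a subset of $W$ with at least $|W|/8$ elements.
\end{proposition}

\begin{corollary}\label{cor:iso}
Suppose that $|U_W(x)|\le\Delta$ for every $x\in W$, or that $|D_W(x)|\le\Delta$ for every $x\in W$. Then the order is $\Delta$-scattered on a subset of $W$ with at least $|W|/(16L)$ elements.
\end{corollary}

To produce sparse sets, we separate the points with more successors than predecessors from the others. Ties aside, this is a cut along the partial quantile surface of index $1/2$.

\begin{proposition}[Splitting at the partial median]\label{prop:median}
If a nonempty set $W$ contains at most $t$ triples $x\pe y\pe z$, repetitions allowed, then the order is $6\sqrt{t/|W|}$-sparse on a subset of $W$ with at least $|W|/8$ elements.
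\end{proposition}

If there is no large sparse set, then the relation between two typical points can be read off from a third. Call $z\in W$ a \emph{witness} for the ordered pair $(x,y)\in W^2$ if
\begin{equation}\label{eq:witness}
x\pe z\pe y,\qquad\text{or}\qquad z\pe x\ \text{ and }\ z\not\pe y.
\end{equation}
A witness of the first kind proves $x\pe y$, and one of the second kind proves $x\not\pe y$. The pair is \emph{$\eta$-undecided in $W$} if it has fewer than $\eta|W|$ witnesses in $W$.

\begin{proposition}[Witnesses]\label{prop:witness}
Let $\gamma,\eta>0$. If at least $\gamma|W|^2$ ordered pairs are $\eta$-undecided in a nonempty set $W$, then the order is $9\sqrt\eta\,|W|$-sparse on a subset of $W$ with at least $\gamma|W|/8$ elements.
\end{proposition}

The last two propositions concern several orders at once.

\begin{proposition}[Separation]\label{prop:sep}
Let $r\ge1$ orders be $\Delta$-scattered on $W$. Let $A_1,\dots,A_k\subseteq W$ be sets, possibly overlapping, each with at least $M>4rk^{r+1}\Delta$ elements. Then there are subsets $A'_a\subseteq A_a$ that form a sequence of size at least $M/(2k^r)$ and of type $0$ in all $r$ orders.
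\end{proposition}

\begin{proposition}[Homogeneous sequences of points]\label{prop:points}
Let $j\ge0$ and $K_j=k^{(3^j+1)/2}$. Any set of at least $K_j$ points with $j$ partial orders contains a homogeneous sequence of $k$ distinct points.
\end{proposition}

\section{Size of homogeneous sequences}\label{sec:main}

\subsection{Conventions}

From now on, $h\ge1$ and $k\ge2$ are fixed, and $n$ is sufficiently large in terms of $h$ and $k$. The positive constants $c_h$ and $C_h$ depend only on $h$. The notation $u\gtrsim v$ means $u\ge cv$ for some $c>0$ that may depend on both $h$ and $k$. We put
\[
\ell=n/L^h,\qquad \Delta_*=n/L^{h+1}.
\]
Thus $\ell$ is the order of magnitude we aim for, and $\Delta_*$ is negligible in comparison.

\subsection{Rate for weakly homogeneous sequences}

An order without a large sequence of type $+$ is very sparse on a fraction of order $1/k$ of any set.

\begin{lemma}\label{lem:sparse}
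Suppose that an order on $\mS$ has no sequence of type $+$ and size at least $\ell$. Then every nonempty $W\subseteq\mS$ has a subset with at least $|W|/(64h^3k)$ elements on which the order is $81\ell\sqrt L$-sparse.
\end{lemma}

Isolation and separation then give the lower bound in the next theorem. The upper bounds in this section come from the examples of Section \ref{sec:ex}.

\begin{theorem}[Sharp rate for weakly homogeneous sequences]\label{thm:weak}
For $h\ge1$, $k\ge2$ and $n\ge n_0(h,k)$,
\[
c_h\,\frac{n}{k^{2h}(\log n)^h}\le w_{h,k}(n)\le C_h\,\frac{n}{k^{2h}(\log n)^h}.
\]
\end{theorem}

\begin{remark}
Each order costs a factor $k$ to become sparse, a factor $\log n$ to become scattered, and another factor $k$ in the final separation. The upper bound shows that none of these $3h$ factors can be saved.
\end{remark}

\subsection{Rate for homogeneous sequences}

For homogeneous sequences, finding a sequence of type $+$ in one order no longer ends the argument. We replace Lemma \ref{lem:sparse} by a dichotomy. Either some order is ready for Corollary \ref{cor:iso}, or all the orders can be handled together at the cost of less than one logarithm. Put
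\begin{equation}\label{eq:lambda}
\kappa_j=\frac1{2^{11}h^3kK_j},\qquad \lambda_r=\kappa_1\kappa_2\cdots\kappa_r.
\end{equation}

\begin{lemma}[Dichotomy]\label{lem:dich}
Let $1\le r\le h$, and consider $r$ partial orders on a set $V\subseteq\mS$ with $|V|\ge\sqrt n$. At least one of the following holds.
\begin{enumerate}
\item[(i)] For one of the orders, there is $W\subseteq V$ with $|W|\ge\lambda_r|V|$ and $|D_W(x)|\le\Delta_*$ for every $x\in W$.
\item[(ii)] The set $V$ contains a sequence of size at least $|V|/\sqrt L$ that is homogeneous for all $r$ orders.
\end{enumerate}
\end{lemma}

Applying the lemma at most $h$ times leads to our second result. Define
\[
\alpha_h=\frac{3^h-1}{2}+h,\qquad \beta_h=\frac{9(3^h-1)}{8}+\frac{3h^2}{4}+h.
\]

\begin{theorem}[Rate for homogeneous sequences]\label{thm:hom}
For $h\ge1$, $k\ge2$ and $n\ge n_0(h,k)$,
\[
c_h\,\frac{n}{k^{\beta_h}(\log n)^h}\le m_{h,k}(n)\le C_h\,\frac{n}{k^{\alpha_h}(\log n)^h}.
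\]
In particular, $m_{h,k}(n)=\Theta(n/(\log n)^h)$ for all fixed $h$ and $k$.
\end{theorem}

Since $\frac52\alpha_h-\beta_h=(3^h-1-6h^2+12h)/8$ is positive for every $h\ge1$, the two exponents of $k$ differ by a factor less than $5/2$.

\section{Additional issues}\label{sec:add}

\subsection{The range of $n$}

Like the bound of Fox and Pham for several orders, our theorems assume that $n$ is large in terms of the other parameters. The thresholds given by our proofs are at least exponential in $k$, and we have not optimized them. For $h=1$ the two notions of homogeneity coincide, and Theorem \ref{thm:weak} reduces to $m_{1,k}(n)=\Theta(n/(k^2\log n))$. That case is due to Fox and Pham \cite{FoxPham}, who prove it in the much wider range $n\ge(100k)^5$. Our results are new for $h\ge2$.

\subsection{Comparison with earlier methods}

Several ingredients come from \cite{FoxPham}. Proposition \ref{prop:median} and the first step of Lemma \ref{lem:sparse} are variants of their argument for finding a sparse subset. They also obtain incomparable sets by taking the points that lie below exactly one of several given sets, and condition (C3) in the proof of Lemma \ref{lem:dich} is a random form of this device. Example \ref{ex:lex} extends their stacking construction from one order to $h$ orders.

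Proposition \ref{prop:points} is the usual iteration of the theorems of Erd\H{o}s and Szekeres \cite{ES} and Mirsky \cite{Mirsky}. Sampling at a dyadic rate in order to leave a unique survivor is the isolation idea of Valiant and Vazirani \cite{VV}. Cohen \cite{Cohen} used common random samples of predecessors to estimate the sizes of reachability sets. From \cite{BW} we take the notation $p_x$ and $\tau_x$, but none of the statistical results.

The main difference from \cite{FoxPach,FoxPham} lies in what is passed from one order to the next. We pass a single set on which the orders already treated are scattered, and we choose the sets $A_1,\dots,A_k$ only at the end. Lemma \ref{lem:dich} ensures that dense orders never force an additional unbounded loss.

\section{Extremal examples}\label{sec:ex}

The first two examples are published results, which we use without proof. The other two are built from the first.

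\begin{example}[One order]\label{ex:fox}
Fox \cite{Fox} constructed, for every sufficiently large $q$, a partially ordered set $Q$ with $q$ elements and the following properties. Every element is comparable with at most $\sqrt q$ others. Moreover, there is no pair of sets of type $0$ and size at least $g=29q/\log q$.
\end{example}

\begin{example}[Two sets]\label{ex:kt}
Kor\'andi and Tomon \cite{KT} constructed, for every $h$ and $n\ge2$, a union of $h$ comparability graphs on $n$ vertices such that neither it nor its complement contains a complete bipartite graph with both parts of size at least $C_hn/(\log n)^h$. Hence $w_{h,2}(n)\le C_hn/(\log n)^h$.
\end{example}

\begin{example}[Coordinate orders]\label{ex:prod}
Take $Q$ from Example \ref{ex:fox} and fix an arbitrary enumeration of $Q^h$. For $i\in[h]$, put $x\prec_iy$ if $x_i\prec y_i$ in $Q$, or if $x_i=y_i$ and $x$ is enumerated before $y$. Each $\pe_i$ is a partial order, and it is $2q^{h-1/2}$-sparse on $Q^h$.
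\end{example}

\begin{lemma}\label{lem:prod}
Let $k\ge2h$. In Example \ref{ex:prod}, every sequence of type $0$ in all $h$ orders has size at most $(6g/k)^h$.
\end{lemma}

We now combine many copies of Example \ref{ex:prod} without creating a large sequence of any other kind.

\begin{example}[Lexicographic stacking]\label{ex:lex}
Let $\Pi$ be a list of nonzero patterns in $\{+,-,0\}^h$, and let $O=[k-1]^\Pi$. The ground set is $O\times Q^h$, and the sets $\{u\}\times Q^h$ are called \emph{blocks}. Within a block, use the orders of Example \ref{ex:prod}. For $u\ne v$, let $\pi\in\Pi$ be the first coordinate in which they differ, say $u_\pi<v_\pi$. In the $i$th order, block $u$ lies entirely below block $v$ if $\pi_i=+$, lies entirely above it if $\pi_i=-$, and is totally incomparable with it if $\pi_i=0$. Each of these relations is a lexicographic product of partial orders, hence a partial order.

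We use two lists. The list $\Pi_1$ consists of the $h$ patterns with one entry $+$ and all other entries $0$. The list $\Pi_2$ consists of the $(3^h-1)/2$ nonzero patterns whose first nonzero entry is $+$.
\end{example}

\begin{lemma}\label{lem:lex}
Let $k\ge2h$. In Example \ref{ex:lex} with $\Pi=\Pi_1$, every weakly homogeneous sequence has size at most
\[
\max\{(6g/k)^h,\ 2|O|q^{h-1/2}\}.
\]
With $\Pi=\Pi_2$, the same bound holds for every homogeneous sequence.
\end{lemma}

\section{Applications}\label{sec:app}

Say that a graph is \emph{determined by} $h$ partial orders on its vertex set if the adjacency of distinct vertices $x,y$ depends only on the pattern of $(x,y)$. Unions, intersections and all other Boolean combinations of $h$ comparability graphs are of this kind.

\begin{corollary}[Graphs determined by partial orders]\label{cor:graph}
Let $G$ be a graph on $n\ge n_0(h,k)$ vertices that is determined by $h$ partial orders. Then $G$ or its complement contains a complete $k$-partite subgraph with all parts of size at least $c_hn/(k^{\beta_h}(\log n)^h)$. If $G$ is a union of $h$ comparability graphs, then $\beta_h$ can be replaced by $2h$.
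\end{corollary}

Together with Example \ref{ex:kt}, this shows that the largest balanced complete bipartite graph that can be guaranteed in a union of $h$ comparability graphs or its complement has parts of size $\Theta_h(n/(\log n)^h)$. This is the statement predicted in \cite{KT}.

\section{Conclusions}

Each partial order costs exactly one factor of $\log n$ in the bipartite and multipartite analogues of Dilworth's theorem. In our proofs, that factor pays for choosing the order of magnitude of $\tau_xp_x$. For weakly homogeneous sequences, the dependence on $k$ is also sharp.

The exact exponent of $k$ in $m_{h,k}(n)$ remains open for $h\ge2$. For two orders, our bounds on it are $6$ and $14$. One source of loss is that Lemma \ref{lem:dich} is applied afresh after each isolation step, since an order that is moderately sparse on a set can be dense on a fraction $1/\log n$ of it. An argument that retains information between these applications might narrow the gap.

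\appendix

\section{Section \ref{sec:pq} proofs}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Form $Z\subseteq B$ by keeping each element independently with probability $\rho=1/(4d)$. Let $W'$ be the set of $x\in W$ with $|D_B(x)\cap Z|=1$. If $x\in W$ and $N=|D_B(x)|$, then $1/4\le N\rho\le1/2$, so
\[
P(x\in W')=N\rho(1-\rho)^{N-1}\ge N\rho(1-N\rho)\ge1/8.
\]
Fix $Z$ with $|W'|\ge|W|/8$. For $x\in W'$, let $s(x)$ be the unique element of $D_B(x)\cap Z$. If $x,y\in W'$ and $x\pe y$, then $s(x)\pe y$, and so $s(x)=s(y)$. Hence $s$ is constant on every component of the comparability graph on $W'$. A component on which $s=z$ is contained in $U_B(z)$, so it has at most $\Delta$ elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
By reversing the order if necessary, we may assume the first hypothesis. The quantity $\lfloor\log|D_W(x)|\rfloor$ takes at most $L+1\le2L$ values. Apply Proposition \ref{prop:iso} to its largest level set, with $B=W$.
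\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:median}]
Counting triples by their middle element gives $\sum_{y\in W}|D_W(y)||U_W(y)|\le t$. Put $\sigma=\sqrt{2t/|W|}$. At least half of the points $y\in W$ satisfy $|D_W(y)||U_W(y)|\le\sigma^2$. Split these points according to whether $|D_W(y)|\le|U_W(y)|$. After reversing the order if necessary, we obtain a set $Y$ with $|Y|\ge|W|/4$ and $|D_W(y)|\le\sigma$ for all $y\in Y$. Then
\[
\sum_{y\in Y}|\mC_Y(y)|\le\sum_{y\in Y}\bigl(|D_Y(y)|+|U_Y(y)|\bigr)=2\sum_{y\in Y}|D_Y(y)|\le2\sigma|Y|.
\]
So at least half of the points of $Y$ have $|\mC_Y(y)|\le4\sigma\le6\sqrt{t/|W|}$. They form the required subset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:witness}]
Choose $y\in W$ for which the set $N=\{x\in W:(x,y)\text{ is $\eta$-undecided}\}$ has at least $\gamma|W|$ elements. Consider a triple $u\pe v\pe w$ in $N$. If $v\pe y$, then $v$ is a witness of the first kind for $(u,y)$. Otherwise, $v$ is a witness of the second kind for $(w,y)$. Thus, once $u$ and $w$ are fixed, there are at most $2\eta|W|$ choices of $v$. Apply Proposition \ref{prop:median} to $N$ with $t=2\eta|W||N|^2$, and note that $6\sqrt{2\eta|W||N|}\le9\sqrt\eta\,|W|$.
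\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
For each order, give every component of its comparability graph on $W$ a uniformly random color in $[k]$, with all choices independent. Each point thus receives $r$ colors. Let $A'_a$ consist of the points of $A_a$ whose $r$ colors all equal $a$. The sets $A'_a$ are disjoint, and points in different sets are incomparable in every order.

The mean of $|A'_a|$ is $\mu_a=|A_a|/k^r>4rk\Delta$. The events $x\in A'_a$ and $y\in A'_a$ are independent unless $x$ and $y$ share a component in some order. For a given $x$, this happens for at most $r\Delta$ points $y$. Hence $\operatorname{Var}|A'_a|\le r\Delta\mu_a$, and Chebyshev's inequality gives
\[
P(|A'_a|<\mu_a/2)\le4r\Delta/\mu_a<1/k.
\]
A union bound over $a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:points}]
By Mirsky's theorem \cite{Mirsky}, a partially ordered set whose chains have at most $u$ elements is a union of $u$ antichains. In particular, any $uv$ points contain a chain of $u$ points or an antichain of $v$ points. Apply this to the relation ``listed earlier and smaller,'' and then to ``listed earlier and larger.'' It follows that any list of $u^3$ distinct points has a sublist of length $u$ of type $+$, $-$ or $0$ in a given order.

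We use induction on $j$. The case $j=0$ is trivial, as $K_0=k$. For $j\ge1$ we have $K_j=k^{3^{j-1}}K_{j-1}$. So the first order has an antichain of $K_{j-1}$ points or a chain of $k^{3^{j-1}}$ points. In the former case, apply the induction hypothesis to the antichain and the other orders. In the latter case, list the chain in increasing order and extract sublists for the other $j-1$ orders in turn.
\end{proof}

\section{Section \ref{sec:main} proofs}

This appendix proves the two lemmas and the lower bounds. The upper bounds are proved in Appendix \ref{app:ex}.

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Write $x\ll z$ if at least $\ell$ points $y\in\mS$ satisfy $x\prec y\prec z$. This is a strict partial order. If $x_0\ll x_1\ll\dots\ll x_k$, then the sets $\{y:x_{a-1}\prec y\prec x_a\}$ form a sequence of type $+$ and size at least $\ell$, which is excluded. By Mirsky's theorem, $W$ contains a $\ll$-antichain $W_0$ with $|W_0|\ge|W|/k$. For $x,z\in W_0$, at most $\ell+2\le2\ell$ points $y$ satisfy $x\pe y\pe z$.

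Put $\Delta_0=n$ and $\Delta_{j+1}=9\sqrt{\ell\Delta_j}$. Suppose that the order is $\Delta_j$-sparse on $W_j\subseteq W_0$, as it is for $j=0$. Then $W_j$ contains at most $2\ell\Delta_j|W_j|$ triples $x\pe y\pe z$. By Proposition \ref{prop:median}, the order is $\Delta_{j+1}$-sparse on some $W_{j+1}\subseteq W_j$ with $|W_{j+1}|\ge|W_j|/8$. Induction gives $\Delta_j\le81\ell L^{h/2^j}$. Take the least $j$ with $2^j\ge2h$. Then $\Delta_j\le81\ell\sqrt L$ and $8^j<64h^3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:weak}]
We may assume that no order has a sequence of type $+$ and size at least $\ell$. Put $\Delta'=81\ell\sqrt L$. Applying Lemma \ref{lem:sparse} to the $h$ orders in turn gives a set $V$ with $|V|\ge n/(64h^3k)^h$ on which all of them are $\Delta'$-sparse.

\emph{Case 1. At least half of the points $x\in V$ satisfy $|D^i_V(x)|\le\Delta_*$ for all $i$.} Start from these points and apply Corollary \ref{cor:iso} to the orders in turn. We obtain a set $W$ with $|W|\ge|V|/(2(16L)^h)$ on which every order is $\Delta_*$-scattered. Since $|W|/\Delta_*\gtrsim L$, Proposition \ref{prop:sep} applies with $A_1=\dots=A_k=W$. It yields a sequence of type $0$ in all orders and of size at least
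\[
\frac{|W|}{2k^h}\ge\frac{n}{4(1024h^3)^h\,k^{2h}L^h}.
\]

\emph{Case 2. Otherwise.} For some $i$, at least $|V|/(2h)$ points $x\in V$ satisfy $\Delta_*<|D^i_V(x)|\le n$. Since $n/\Delta_*=L^{h+1}$, this range is covered by $\lceil(h+1)\log L\rceil$ intervals $[d,2d]$ with $d\ge\Delta_*\ge1$. Proposition \ref{prop:iso}, with $B=V$, gives a set of size $\gtrsim n/\log L$ on which the $i$th order is $\Delta'$-scattered. Apply Corollary \ref{cor:iso} to the other $h-1$ orders. We obtain a set $W$ with
\[
|W|\gtrsim\frac{n}{L^{h-1}\log L}
\]
on which every order is $\Delta'$-scattered. Now $|W|/\Delta'\gtrsim\sqrt L/\log L$ tends to infinity, so Proposition \ref{prop:sep} applies again. The resulting sequence has size at least $|W|/(2k^h)$, which exceeds $\ell$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dich}]
Assume that (i) fails. In Step 1 we pass to a subset on which each order has one of two regular forms. In Step 2 we find many suitable $k$-tuples of points. In Steps 3 and 4 we capture many of these tuples in one random product set. Put
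\[
\theta_j=\frac1{128hK_j},\qquad \delta=\frac{\lambda_r}{64khK_h},\qquad \eta=(\delta/9)^2,\qquad R=L^{1/(4kh)}.
\]
Of these parameters, only $R$ depends on $n$.

\medskip\noindent\emph{Step 1. Preparing the orders.} We maintain a set $Y\subseteq V$ and a set of indices $J\subseteq[r]$ such that
\begin{equation}\label{eq:inv}
|Y|\ge\kappa_{|J|+1}\cdots\kappa_r|V|.
\end{equation}
Initially $Y=V$ and $J=[r]$. Write $j=|J|$. Suppose that there are $i\in J$ and $B\subseteq Y$ with $|B|\ge\theta_j|Y|$ such that the $i$th order is $\delta|V|$-sparse on $B$.

We have $|B|/2\ge\kappa_j|Y|\ge\lambda_r|V|$. Since (i) fails, fewer than half of the points $x\in B$ satisfy $|D^i_B(x)|\le\Delta_*$. For the others, $\Delta_*<|D^i_B(x)|\le n=\Delta_*R^{4kh(h+1)}$. So there is $d_i\ge\Delta_*$ such that at least
\[
\frac{|B|}{8kh(h+1)}\ge\kappa_j|Y|
\]
points $x\in B$ satisfy $d_i\le|D^i_B(x)|\le Rd_i$. Replace $Y$ by the set of these points, record $B_i=B$, and remove $i$ from $J$. This preserves \eqref{eq:inv}.

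Repeat this operation as long as possible. From now on $Y$, $J$ and $j=|J|$ denote the final values, and $K=K_j$. Then $|Y|\ge\lambda_r|V|$, and the following hold.
\begin{enumerate}
\item[(a)] For $i\in J$, fewer than $8\theta_j|Y|^2$ ordered pairs are $\eta$-undecided in $Y$ for the $i$th order. Otherwise Proposition \ref{prop:witness} would allow another operation, since $9\sqrt\eta\,|Y|\le\delta|V|$.
\item[(b)] For $i\in[r]\setminus J$, we have $Y\subseteq B_i$, and the $i$th order is $\delta|V|$-sparse on $B_i$. Writing $D^i(x)$ for $D^i_{B_i}(x)$, we also have $d_i\le|D^i(x)|\le Rd_i$ for all $x\in Y$.
\end{enumerate}

\noindent\emph{Step 2. Many good tuples.} Call $(x,y)\in Y^2$ \emph{bad} if $x=y$, or if it is $\eta$-undecided in $Y$ for some $i\in J$, or if for some $i\in[r]\setminus J$
\begin{equation}\label{eq:overlap}
|D^i(x)\cap D^i(y)|>|D^i(x)|/(2k).
\end{equation}
For fixed $x\in Y$ and $i\notin J$, property (b) gives
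\[
\sum_{y\in Y}|D^i(x)\cap D^i(y)|=\sum_{z\in D^i(x)}|U^i_{B_i}(z)\cap Y|\le\delta|V|\,|D^i(x)|.
\]
Hence \eqref{eq:overlap} holds for at most $2k\delta|V|\le|Y|/(32hK_h)$ points $y$. Since $|Y|\ge\lambda_r\sqrt n$, for large $n$ the fraction of bad pairs is at most
\[
\frac1{|Y|}+8h\theta_j+\frac1{32K_h}\le\frac1{8K}.
\]

Call $(x_1,\dots,x_k)\in Y^k$ \emph{good} if no pair $(x_a,x_b)$ with $a\ne b$ is bad and the tuple is homogeneous for the orders in $J$. Draw $2K$ independent uniform points of $Y$. The expected number of ordered pairs of distinct indices that give a bad pair is at most $K/2$. So, with probability at least $1/2$, there are at most $K$ such pairs. Deleting one index from each leaves at least $K$ distinct points with no bad pair between them. By Proposition \ref{prop:points}, some $k$ of these form a good tuple.

There are at most $(2K)^k$ ordered choices of $k$ distinct indices, and each gives a uniform element of $Y^k$. Thus at least a fraction $(2K)^{-k}/2$ of $Y^k$ is good. Consequently, there is a pattern $\pi\in\{+,-,0\}^J$ such that at least $\varphi|Y|^k$ good tuples have pattern $\pi$, where $\varphi=3^{-h}(2K_h)^{-k}/2$.

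\medskip\noindent\emph{Step 3. A random product set.} For $i\in J$, write $a\to_ib$ if $\pi_i=+$ and $a<b$, or if $\pi_i=-$ and $a>b$. Make the following choices independently. For $i\in J$ and each ordered pair of distinct $a,b\in[k]$, choose $z_{iab}$ uniformly in $Y$. For $i\notin J$ and $a\in[k]$, form $Z_{ia}\subseteq B_i$ by keeping each element with probability $\rho_i=1/(2kRd_i)$. Impose the following conditions on $(x_1,\dots,x_k)\in Y^k$.
\begin{enumerate}
\item[(C1)] For $i\in J$ and $a\to_ib$: $x_a\pe_iz_{iab}$ and $z_{iab}\pe_ix_b$.
\item[(C2)] For $i\in J$ and all other ordered pairs $a\ne b$: $z_{iab}\pe_ix_a$ and $z_{iab}\not\pe_ix_b$.
\item[(C3)] For $i\notin J$ and $a\in[k]$: the set $Z_{ia}$ meets $D^i(x_a)$, and it misses $D^i(x_b)$ for every $b\ne a$.
\end{enumerate}
Each individual requirement concerns a single coordinate. Let $A_a\subseteq Y$ be the set of points that satisfy all requirements on coordinate $a$. The tuples satisfying (C1)--(C3) then form the product $A_1\times\dots\times A_k$.

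Take $x\in A_a$ and $y\in A_b$ with $a\ne b$. If $i\in J$ and $a\to_ib$, then (C1) gives $x\pe_iy$. In every other case, (C2) or (C3) gives a point that precedes $x$ but not $y$ in the $i$th order, so $x\not\pe_iy$. For each order, this latter conclusion holds for at least one of the pairs $(x,y)$ and $(y,x)$, so $x\ne y$. Therefore, if all the sets $A_a$ are nonempty, they form a homogeneous sequence. Its type is $\pi_i$ for $i\in J$ and $0$ for $i\notin J$.

\medskip\noindent\emph{Step 4. Size of the product set.} Fix a good tuple with pattern $\pi$. For $i\in J$ and $a\ne b$, the pair $(x_a,x_b)$ has at least $\eta|Y|$ witnesses in $Y$. All of them are of the first kind in \eqref{eq:witness} if $a\to_ib$, and all are of the second kind otherwise. So (C1) and (C2) hold with probability at least $\eta^{hk^2}$.

For $i\notin J$ and $a\in[k]$, let $F=\bigcup_{b\ne a}D^i(x_b)$. By (b), $|F|\le kRd_i$. Since no pair $(x_a,x_b)$ satisfies \eqref{eq:overlap}, we also have $|D^i(x_a)\setminus F|\ge d_i/2$. The probability that $Z_{ia}$ meets $D^i(x_a)\setminus F$ and misses $F$ is therefore at least
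\[
(1-e^{-\rho_id_i/2})(1-\rho_ikRd_i)\ge\frac{\rho_id_i}{4}\cdot\frac12=\frac1{16kR}.
\]
Using independence and summing over the good tuples with pattern $\pi$, we get
\[
E\Biggl[\,\prod_{a=1}^k\frac{|A_a|}{|Y|}\Biggr]\ge\varphi\,\eta^{hk^2}(16kR)^{-kh}\gtrsim L^{-1/4}.
\]
Fix an outcome for which the product is at least its mean. Every factor is at most $1$, so $|A_a|\gtrsim L^{-1/4}|Y|\gtrsim L^{-1/4}|V|$ for each $a$. For large $n$ this gives (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:hom}]
We construct sets $\mS=V_0\supseteq V_1\supseteq\cdots$ such that $s$ of the orders are $\Delta_*$-scattered on $V_s$ and
\[
|V_s|\ge n\prod_{r=h-s+1}^h\frac{\lambda_r}{16L}.
\]
Suppose that $V_s$ has been constructed and $s<h$. Then $|V_s|\gtrsim n/L^{h-1}$, so Lemma \ref{lem:dich} applies to $V_s$ and the remaining $r=h-s$ orders. If (i) holds, Corollary \ref{cor:iso} produces $V_{s+1}$.

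If (ii) holds, we have a sequence in $V_s$ of size $\gtrsim n/L^{h-1/2}$ that is homogeneous for the remaining orders. If $s\ge1$, apply Proposition \ref{prop:sep} to this sequence and the $s$ scattered orders. Passing to subsets preserves the types already obtained. We get a sequence of size $\gtrsim n/L^{h-1/2}$ that is homogeneous for all $h$ orders. For large $n$ its size exceeds $\ell$, and we are done.

It remains to treat the case in which the construction reaches $V_h$. Since $|V_h|/\Delta_*\gtrsim L$, Proposition \ref{prop:sep} applies with $A_1=\dots=A_k=V_h$. It gives a homogeneous sequence of size at least
\[
\frac{\lambda_1\cdots\lambda_h}{2(16k)^h}\cdot\frac n{L^h}.
\]
By \eqref{eq:lambda}, the first factor is $c_hk^{-\beta_h}$, because
\[
h+\sum_{r=1}^h\sum_{j=1}^r\frac{3^j+3}{2}=h+\sum_{r=1}^h\Bigl(\frac{3^{r+1}-3}{4}+\frac{3r}2\Bigr)=\beta_h.\qedhere
\]
\end{proof}

\section{Section \ref{sec:ex} and \ref{sec:app} proofs}\label{app:ex}

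\begin{proof}[Proof of Lemma \ref{lem:prod}]
Let $(A_1,\dots,A_k)$ have type $0$ in all orders, and let $A_a^i\subseteq Q$ be the projection of $A_a$ on coordinate $i$. Distinct points with the same $i$th coordinate are comparable in the $i$th order. So, for fixed $i$, the sets $A_1^i,\dots,A_k^i$ are disjoint and have type $0$ in $Q$.

Discard a largest one of these sets. By Example \ref{ex:fox}, each of the others has fewer than $g$ elements. Their total size is less than $3g$. Otherwise, a union of some of them would have size in $[g,2g)$ and the union of the rest would have size greater than $g$, contrary to Example \ref{ex:fox}.

At least $k-h\ge k/2$ indices $a$ are not discarded for any $i$. One of them satisfies $\sum_i|A_a^i|\le6hg/k$. By the inequality of arithmetic and geometric means, $|A_a|\le\prod_i|A_a^i|\le(6g/k)^h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lex}]
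Let $(A_1,\dots,A_k)$ be a sequence as in the statement, and let $m$ be its size. Points in different blocks are comparable in some order. So, if the sequence has type $0$ in all orders, it lies in a single block and Lemma \ref{lem:prod} applies.

Otherwise, it has type $+$ or $-$ in some order $i$. For each $a$, choose a block $u^a$ that contains at least $m/|O|$ points of $A_a$. If $u^a=u^b$ for some $a\ne b$, then a point of this block is comparable in the $i$th order with at least $m/|O|$ points of the same block. This gives $m\le2|O|q^{h-1/2}$.

Suppose finally that $u^1,\dots,u^k$ are distinct. For $a<b$, let $\pi(a,b)$ be the first coordinate in which $u^a$ and $u^b$ differ. The pattern of this pair of blocks is $\pi(a,b)$ or its negative. If $\Pi=\Pi_1$, then $\pi(a,b)$ must be the pattern whose nonzero entry is in position $i$. If $\Pi=\Pi_2$, then $\pi(a,b)$ must be the unique member of $\Pi_2$ that agrees up to sign with the pattern of the sequence. In both cases $\pi(a,b)$ does not depend on $a$ and $b$. This coordinate then takes $k$ distinct values in $[k-1]$, which is impossible.
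\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:weak} and \ref{thm:hom}]
If $k<2h$, Example \ref{ex:kt} gives $m_{h,k}(n)\le w_{h,k}(n)\le w_{h,2}(n)\le C_hn/L^h$, and the powers of $k$ can be absorbed in $C_h$.

Let $k\ge2h$. Take Example \ref{ex:lex} with $q=\lceil(n/|O|)^{1/h}\rceil$, and restrict its orders to any $n$ points. For large $n$ we have $q^h\le2n/|O|$ and $\log q\ge L/(2h)$. Also, $|O|=(k-1)^{|\Pi|}\ge(k/2)^{|\Pi|}$. Since $|O|$ does not depend on $n$, the maximum in Lemma \ref{lem:lex} is attained by its first term, and
\[
\Bigl(\frac{6g}{k}\Bigr)^h=\Bigl(\frac{174}{k\log q}\Bigr)^hq^h\le\frac{2^{|\Pi|+1}(348h)^h\,n}{k^{|\Pi|+h}L^h}.
\]
The two bounds follow because $|\Pi_1|+h=2h$ and $|\Pi_2|+h=\alpha_h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
In a homogeneous sequence, all pairs $(x,y)\in A_a\times A_b$ with $a<b$ have the same pattern. So either all of them are edges or none is, and Theorem \ref{thm:hom} gives the first claim. For a union of comparability graphs, a weakly homogeneous sequence already has all or none of these edges, and Theorem \ref{thm:weak} gives the second claim.
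\end{proof}

\end{document}
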